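\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\YY}{\mathsf Y}
\newcommand{\EE}{\mathsf E}
\newcommand{\PO}{\mathsf P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\hu}{\widehat u}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{\sffamily Optimal Regularization Thresholds for Learning\\ in Feature Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
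\maketitle

\begin{abstract}
This paper determines how fast the parameter $\lambda_n$ may vanish in regularized empirical risk minimization with convex losses, Banach feature spaces, and vector-valued outputs. For totally convex regularizers, almost sure consistency is proved under a condition weaker than the one under which Combettes, Salzo, and Villa obtained consistency in probability. It involves no Rademacher type and no logarithm. For feature spaces with modulus of convexity of power type $q$, regularizers built on the $r$th power of the norm, and losses with growth of order $p$, consistency in probability holds for all problems if and only if $n\lambda_n\to+\infty$ and $\inf_n n\lambda_n^{(1+p(q-1))/r}>0$. For Lipschitz losses the same condition characterizes almost sure consistency; for $p>1$ it does so up to a logarithmic factor. The main tool is a concentration inequality showing that regularized minimizers deviate less than uniform stability alone can guarantee.
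\end{abstract}

\section{Introduction}

Let $\ell$ be a convex loss, let $P$ be an unknown distribution of input/output pairs, and let $\mathcal C$ be a set of admissible predictors. The task is to approach the infimum over $\mathcal C$ of the risk $R(f)=\int\ell(x,y,f(x))P(\mathrm d(x,y))$ from an independent sample $(X_i,Y_i)_{1\le i\le n}$. When predictors are parameterized by a linear operator $A$ on a Banach space $\FF$, the standard estimator solves
\begin{equation}\label{e:scheme}
\underset{u\in\FF}{\text{minimize}}\quad\frac1n\sum_{i=1}^n\ell\big(X_i,Y_i,(Au)(X_i)\big)+\lambda_nG(u),
\end{equation}
where $G$ is a regularizer and $\lambda_n\to0$. We ask which sequences $(\lambda_n)$ make the risk of this estimator converge to $\inf R(\mathcal C)$, in probability (weak consistency) or almost surely (strong consistency).

Combettes, Salzo, and Villa \cite[Theorem~4.4]{CSV} gave sufficient conditions for totally convex regularizers and Banach space-valued outputs, assuming that $\FF^*$ has nontrivial Rademacher type. To compare results, take $\FF$ Hilbertian, $G=\norm\cdot^2$, and a loss with growth of order $p$. Their conditions then read $n\lambda_n^{2p}\to+\infty$ for weak consistency and $n\lambda_n^{2p}/\log^2n\to+\infty$ for strong consistency. For real, possibly unbounded, outputs, weak consistency was obtained in \cite{CS07,Koh24} under $n\lambda_n^a\to+\infty$, with $a=\max\{2p,p^2\}$ and $a=\max\{p+1,p(p+1)/2\}$, respectively. Empirical process methods are also available for real outputs \cite{SLS26,SC08}, but the contraction principle has no counterpart for general vector outputs.

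The strongest tool that applies to vector outputs is uniform stability \cite{BE02,SSSS09}; see \cite{LLNT17,VMR24} for uniformly convex regularizers. In the above setting the stability constant is $\gamma\asymp1/(n\lambda_n^p)$, which gives weak consistency when $n\lambda_n^p\to+\infty$. After \cite{FV19,BKZ20}, Nguyen-Cung and Nguyen \cite{NN26a,NN26b} proved that the stability term at confidence $1-\delta$ is of order $\gamma\log(1/\delta)$, and that this is optimal among stable algorithms \cite{NN26b}; see also \cite{Dew26}. Through the Borel--Cantelli lemma, this gives strong consistency when $n\lambda_n^p/\log n\to+\infty$. In the opposite direction, Burla and Livni \cite{BL26} showed that the empirical minimizer of a $\lambda$-strongly convex problem can fail at $\lambda=n^{-3/2}$, and they asked whether the upper bound $1/(\lambda n)$ on its excess risk is attained.

In this Hilbertian setting we find that, over the whole class of problems, weak consistency holds exactly when $n\lambda_n\to+\infty$ if $p=1$, and exactly when $\inf_nn\lambda_n^{(p+1)/2}>0$ if $p>1$. More generally, our contributions are as follows.
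\begin{itemize}
\item For regularized minimizers of nonnegative convex losses, a failure probability equal to any fixed power of $1/n$ costs $O(\gamma)$ instead of $\gamma\log n$ (Theorem~\ref{t:conc}).
\item For totally convex regularizers, strong consistency holds under a single condition, implied by each of the weak consistency conditions of \cite[Theorem~4.4(i)--(iii)]{CSV} (Theorem~\ref{t:general}).
\item For regularizers of power type, we give a necessary and sufficient condition for weak consistency, for all $p$, $q$, and $r$. It also characterizes strong consistency when $p=1$. When $p>1$, a logarithmic gap remains for strong consistency (Theorems~\ref{t:power} and~\ref{t:necessary}).
\item One of the counterexamples answers the question of \cite{BL26}, in high dimension (Remark~\ref{r:BL}).
\end{itemize}
Section~\ref{s:notation} fixes notation. Section~\ref{s:conc} establishes the concentration inequality. The consistency theorems are stated and proved in Section~\ref{s:learning}, and the Appendix contains the finite-dimensional construction used in the proof of necessity.

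\section{Notation and basic facts}\label{s:notation}

Throughout, $\FF$ is a separable reflexive real Banach space, $B(\rho)$ is the closed ball of radius $\rho$ centered at $0$, $p^*$ is the exponent conjugate to $p$, and $t_+=\max\{t,0\}$. The class of proper lower semicontinuous convex functions from $\FF$ to $[0,+\infty]$ is $\Gamma_0^+(\FF)$, and $\iota_D$ equals $0$ on $D$ and $+\infty$ elsewhere. The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line to line.

\medskip\noindent\textbf{Totally convex functions}

\noindent The modulus of total convexity of $G\in\Gamma_0^+(\FF)$ at $u\in\dom G$ is
\[
\psi(u,t)=\inf\{G(v)-G(u)-G'(u;v-u)\mid v\in\dom G,\ \norm{v-u}=t\}.
\]
We set $\psi_\rho(t)=\inf_{u\in B(\rho)\cap\dom G}\psi(u,t)$, and $G$ is totally convex on bounded sets if $\psi_\rho(t)>0$ for all $\rho>0$ and $t>0$. The function $\widehat\psi_\rho\colon t\mapsto\psi_\rho(t)/t$ is increasing \cite[Proposition~A.6]{CSV}. We write $\phi^\natural(s)=\sup\{t\ge0\mid\phi(t)\le s\}$. If $h$ is convex and real-valued and $u\in\dom G$ minimizes $h+\lambda G$ on a convex set $K$, then $h'(u;v-u)+\lambda G'(u;v-u)\ge0$ for $v\in K\cap\dom G$. Hence
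\begin{equation}\label{e:growth}
(\forall v\in K)\quad(h+\lambda G)(v)-(h+\lambda G)(u)\ge\lambda\psi(u,\norm{v-u}).
\end{equation}

\noindent\textbf{Geometry of Banach spaces}

\noindent Suppose that $\FF$ has modulus of convexity of power type $q\ge2$ and that $G=\eta\norm\cdot^r+H$, where $\eta>0$, $r>1$, and $H\in\Gamma_0^+(\FF)$. Then there exists $\beta>0$ such that
\begin{equation}\label{e:power}
\psi(u,t)\ge\beta t^q(\norm u+t)^{r-q}.
\end{equation}
For $r\le q$ this follows from \cite[Proposition~A.9]{CSV}. For $r>q$, that result bounds the moduli of $\norm\cdot^r$ and $\norm\cdot^q$ from below by $ct^r$ and $ct^q$. The tangent inequality for $s\mapsto s^{r/q}$ at $\norm u^q$ turns the second bound into the bound $c\norm u^{r-q}t^q$ for $\norm\cdot^r$, and \eqref{e:power} follows. Moreover, $\FF^*$ has Rademacher type $q^*$. Thus \cite[Proposition~9.11]{LT91}, for $1<s\le q^*$ and independent centered random vectors $\xi_i$ in $\FF^*$,
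\begin{equation}\label{e:type}
\EE\Big\lVert\sum_i\xi_i\Big\rVert^s\le C\sum_i\EE\norm{\xi_i}^s.
\end{equation}

\noindent\textbf{Probability}

\noindent Let $\xi_1,\dots,\xi_k$ be adapted, with values in $[0,M]$ and conditional means at least $s\geq0$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, the exponential Markov inequality yields
\begin{equation}\label{e:chernoff}
(\forall a\in\left]0,1\right])(\forall\tau>0)\quad
\PO\Big[\sum_j\xi_j\le(1-a/2)ks-M\tau/a\Big]\le e^{-\tau}.
\end{equation}
Next, let $\zeta\ge0$ be a function of $n$ independent variables. Suppose that there are functions $\zeta_j$, not depending on the $j$th variable, with $0\le\zeta-\zeta_j\le1$ and $\sum_j(\zeta-\zeta_j)\le\zeta$. Then \cite[Theorem~6.12]{BLM13}
\begin{equation}\label{e:self}
(\forall t>0)\quad\PO[\zeta\le\EE\zeta-t]\le\exp\big(-t^2/(2\EE\zeta)\big).
\end{equation}

\section{Concentration of regularized minimizers}\label{s:conc}

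\begin{assumption}\label{a:3}
$(Z_i)_{i\ge1}$ are independent, with common law $P$ on $\ZC$. The function $\Lambda\in\Gamma_0^+(\FF)$ has a bounded domain $D$. At every point of $D$, its modulus of total convexity is at least $\phi$, where $\phi$ is increasing and positive on $\left]0,+\infty\right[$. The functions $f_z\colon D\to[0,M]$ are convex, $L$-Lipschitz, and measurable in $z$, and $F=\int f_z\,P(\mathrm dz)$. Finally, $\gamma\ge0$ satisfies $\phi(t)>Lt$ whenever $Lt>\gamma$.
\end{assumption}

We extend $f_z$ to a convex $L$-Lipschitz function on $\FF$ by $u\mapsto\inf_{v\in D}(f_z(v)+L\norm{u-v})$. Samples are regarded as multisets, $S_n=\{Z_1,\dots,Z_n\}$, and $S\pm z$ denotes the addition or removal of one point. Set $J_S=\Lambda+\sum_{z\in S}f_z$. If $K$ is closed, convex, and meets $D$, then $J_S$ has a unique minimizer $u_S^K$ on $K$, and we set $V^K(S)=J_S(u_S^K)$. The superscript is dropped when $K=\FF$. By separability, $V(S_n)$ is measurable. So is $u_{S_n}$, which by \eqref{e:growth} is a limit of measurable approximate minimizers.

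The following is the classical stability argument of \cite{BE02}.

\begin{lemma}\label{l:stab}
Under Assumption~\ref{a:3}, the following hold:
\begin{enumerate}
\item $L\norm{u^K_{S+z}-u^K_S}\le\gamma$.
\item $(f_z(u_S^K)-\gamma)_+\le V^K(S+z)-V^K(S)\le f_z(u_S^K)\le M$.
\item $\sum_{z\in S}\big(V(S)-V(S-z)\big)\le V(S)+|S|\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $u=u_S^K$ and $v=u_{S+z}^K$. By \eqref{e:growth},
$\phi(\norm{u-v})\le J_S(v)-J_S(u)\le f_z(u)-f_z(v)\le L\norm{u-v}$,
which gives (i). Since $f_z(v)\le V^K(S+z)-V^K(S)\le f_z(u)$, (ii) follows. Finally, $V(S)-V(S-z)\le f_z(u_S)+\gamma$ and $\Lambda\ge0$, which gives (iii).
\end{proof}

\begin{theorem}[Concentration]\label{t:conc}
Suppose that Assumption~\ref{a:3} holds. Let $\delta>0$ and $v$ satisfy $\gamma\le\delta\le v$, and let $k$, $d$, and $n$ be positive integers such that
\[
\theta=\frac{8v(4kv+M)}{\delta^2n}\le\frac12\quad\text{and}\quad2dM\le\delta n.
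\]
Then
\begin{equation}\label{e:conc}
\PO\big[V(S_n)\le nv\ \text{and}\ F(u_{S_n})>v+8\delta+d\gamma\big]
\le\theta^d+\frac{8v}\delta\exp\Big(-\frac{k\delta^2}{12Mv}\Big).
\end{equation}
\end{theorem}
\begin{proof}
It is enough to treat a finite set $\ZC$. Indeed, draw $N$ independent points with law $P$, apply the finite case to the uniform law on their indices, and average. The $n$ sampled indices are distinct with probability tending to $1$ as $N\to+\infty$. When they are, the sample has law $P^n$ and is independent of the other $N-n$ points. Hence the average loss of its minimizer over the $N$ points differs from its risk by a term that tends to $0$ in probability. Since the second inequality in the event is strict, \eqref{e:conc} passes to the limit.

For $0\le i\le d$, set
\[
\mathcal E_i=\big[V(S_{n+i})\le nv+iM\ \text{and}\ F(u_{S_{n+i}})>v+8\delta+(d-i)\gamma\big],
\]
and set $\omega=\exp(-k\delta^2/(12Mv))$. The result follows by iteration from
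\begin{equation}\label{e:rec}
(\forall i<d)\quad\PO\mathcal E_i\le\theta\,\PO\mathcal E_{i+1}+4v\omega/\delta,
\end{equation}
which we now prove. Set $m=n+i$, $S=S_m$, and $T=S_{m-k}$. The hypotheses imply that $64kv\le\delta n$. Therefore $k\le n/2$ and $nv+dM\le(n-k)(v+\delta)$.

\emph{Step 1: removing $k$ points.} Given the multiset $S_j$ and the subsequent points, $Z_j$ is uniformly distributed in $S_j$. By Lemma~\ref{l:stab}(iii) and the monotonicity of $V$, on $\mathcal E_i$,
\[
\EE[V(S)-V(T)\mid S]\le k\Big(\frac{V(S)}{n-k}+\gamma\Big)\le k(v+2\delta).
\]
Set $\mathcal G=[V(S)-V(T)\le k(v+3\delta)]$. Markov's inequality yields
\begin{equation}\label{e:step1}
\PO(\mathcal E_i\cap\mathcal G)\ge\frac{\delta}{v+3\delta}\PO\mathcal E_i\ge\frac\delta{4v}\PO\mathcal E_i.
\end{equation}

\emph{Step 2: an affine minorant of the risk.} For each multiset $U$, use the subdifferential sum rule to choose $g_{U,z}\in\partial f_z(u_U)$, $z\in U$, such that $-\sum_{z\in U}g_{U,z}\in\partial\Lambda(u_U)$. Set
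\[
a_{U,z}=f_z(u_U)+\pair{\cdot-u_U}{g_{U,z}}\quad\text{and}\quad\Delta_{U,z}=f_z-a_{U,z}.
\]
Then $\Delta_{U,z}$ is nonnegative and $2L$-Lipschitz. Since $\Lambda+\sum_{z\in U}a_{U,z}$ has minimum value $V(U)$,
\begin{equation}\label{e:breg}
\sum_{z\in U}\Delta_{U,z}\le J_U-V(U).
\end{equation}
The function $a_T=\int a_{T+z,z}\,P(\mathrm dz)$ is affine, depends only on $T$, and minorizes $F$. Set $K=\{u\mid a_T(u)\ge v+5\delta\}$. We claim that
\begin{equation}\label{e:step2}
\PO\big(\mathcal G\cap[u_S\in K]\big)\le\omega.
\end{equation}
Condition on $Z_1,\dots,Z_{m-k}$. We may assume that $K$ meets $D$. For $m-k<j\le m$, the variable $\xi_j=f_{Z_j}(u^K_{S_{j-1}})\in[0,M]$ has conditional mean $F(u^K_{S_{j-1}})\ge v+5\delta$. If $u_S\in K$, Lemma~\ref{l:stab}(ii) gives
\[
V(S)=V^K(S)\ge V(T)+\sum_j\xi_j-k\gamma,
\]
so that $\sum_j\xi_j\le k(v+4\delta)$ on $\mathcal G$. Now \eqref{e:step2} follows from \eqref{e:chernoff} with $s=v+5\delta\le6v$, $a=\delta/s$, and $\tau=k\delta^2/(2Ms)$.

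\emph{Step 3: adding one point.} Set $\mathcal H=\mathcal E_i\cap\mathcal G\cap[u_S\notin K]$, $Z=Z_{m+1}$, $U=T+Z$, and $W=S+Z$. On $\mathcal H$, Lemma~\ref{l:stab}(i) gives
\[
\EE[\Delta_{U,Z}(u_W)\mid Z_1,\dots,Z_m]\ge F(u_S)-a_T(u_S)-2\gamma\ge\delta.
\]
Moreover, $F(u_W)\ge F(u_S)-\gamma$, $V(W)\le V(S)+M$, and $V(U)\ge V(T)$. Hence
\[
\mathcal H\subset\mathcal H'=\mathcal E_{i+1}\cap[V(W)-V(U)\le4kv+M].
\]
The event $\mathcal H'$ is determined by the multisets $U$ and $W$. Given these, $Z$ is uniformly distributed among the $m-k+1\ge n/2$ points of $U$. Since $J_U(u_W)\le V(W)$, \eqref{e:breg} yields
\[
\delta\,\PO\mathcal H\le\EE\big[1_{\mathcal H'}\Delta_{U,Z}(u_W)\big]
=\EE\Big[\frac{1_{\mathcal H'}}{|U|}\sum_{z\in U}\Delta_{U,z}(u_W)\Big]
\le\frac{2(4kv+M)}n\PO\mathcal E_{i+1}.
\]
Together with \eqref{e:step1} and \eqref{e:step2}, this proves \eqref{e:rec}.
\end{proof}

\begin{remark}
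Fix $v$, $\delta$, and $d$, and suppose that $M=O(\sqrt n)$. With $k=\lceil n^{3/4}\rceil$, the right-hand side of \eqref{e:conc} is $O(n^{-d/4})$. Thus each increment $\gamma$ in the deviation gains a power of $n$ in probability, whereas for a general stable algorithm it gains a constant factor \cite{NN26b}. Two ingredients come from earlier work. The splitting of a loss into an affine part and a nonnegative remainder was used for empirical minimizers in \cite{CLY24}. Step~2 is an online-to-batch argument \cite{CCG04}, applied here to the regularized leader on a half-space.
\end{remark}

\section{Learning via regularization}\label{s:learning}

\subsection{Consistency theorems}

The framework is that of \cite[Section~4.1]{CSV}, without the hypothesis on the type of $\FF^*$.

\begin{assumption}\label{a:4}\
\begin{enumerate}
\item $Z_i=(X_i,Y_i)$, $i\ge1$, are independent, with common law $P$ on $\ZC=\mathcal X\times\mathcal Y$, and $(\YY,|\cdot|)$ is a separable reflexive real Banach space.
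\item $\ell\colon\ZC\times\YY\to[0,+\infty[$ is measurable and $R(0)<+\infty$. For every $z$ and $\rho$, $\ell(z,\cdot)$ is convex, and Lipschitz on $B(\rho)$ with a constant $\Lip(\ell;\rho)>0$ independent of $z$.
\item $(Au)(x)=\Phi(x)^*u$, where $\Phi\colon\mathcal X\to\mathcal L(\YY^*,\FF^*)$ is strongly measurable and $\norm{\Phi(x)}\le\varsigma$ almost surely, for some $\varsigma>0$.
\item $G\in\Gamma_0^+(\FF)$ is totally convex on bounded sets, with modulus $\psi$, and $G(0)=0$.
\item $\mathcal C$ is a set of measurable functions from $\mathcal X$ to $\YY$ such that $\inf R(\mathcal C)=\inf R(A(\dom G))$.
\item $0<\lambda_n\to0$, $0\le\varepsilon_n\to0$, and $u_n$ is an $\varepsilon_n$-minimizer of \eqref{e:scheme}.
\end{enumerate}
\end{assumption}

Item (v) holds under the admissibility, universality, and compatibility hypotheses of \cite[Theorem~4.4]{CSV}; see \cite[Proposition~4.15]{CSV}. Since $u_n$ need not be measurable, we call the scheme \emph{weakly consistent} if $R(Au_n)\to\inf R(\mathcal C)$ in outer probability. It is \emph{strongly consistent} if this convergence also holds almost surely.

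\begin{theorem}\label{t:general}
Suppose that Assumption~\ref{a:4} holds. Let $(\rho_n)$ be positive numbers such that $\rho_n\ge\psi_0^\natural((R(0)+1)/\lambda_n)$ and
\begin{equation}\label{e:general}
\Lip(\ell;\varsigma\rho_n)\,\psi_{\rho_n}^\natural\Big(\frac{\varepsilon_n+1/n}{\lambda_n}\Big)\to0.
\end{equation}
Then the scheme is strongly consistent.
\end{theorem}

\begin{remark}
Write $L_n=\Lip(\ell;\varsigma\rho_n)$. For weak consistency, \cite[Theorem~4.4(i)]{CSV} assumes that $\FF^*$ has type $q^*$, that $\ell(\cdot,0)$ is bounded, that $\varepsilon_n=\varepsilon_n'\varepsilon_n''$ with $L_n\varepsilon_n'\to0$ and $\varepsilon_n''=O(L_nn^{-1/q})$, and that
\[
(\forall\tau>0)\quad L_n(\widehat\psi_{\rho_n})^\natural\big(\tau L_n/(\lambda_nn^{1/q})\big)\to0.
\]
These conditions imply \eqref{e:general}. Indeed, $\psi_\rho^\natural(ab)\le\max\{a,(\widehat\psi_\rho)^\natural(b)\}$, and it suffices to take $a=\varepsilon_n'+n^{-1/q^*}/L_n$ and $b=\tau L_n/(\lambda_nn^{1/q})$ with $\tau$ large. The same argument applies to parts (ii) and (iii) of that theorem. Part (iv), on the convergence of $u_n$ in norm, is not considered here.
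\end{remark}

We now turn to the class of problems of \cite[Corollary~4.6]{CSV}.

\begin{assumption}\label{a:power}
Assumption~\ref{a:4} holds, $p\ge1$, $q\ge2$, and $r>1$. The space $\FF$ has modulus of convexity of power type $q$, and $G=\eta\norm\cdot^r+H$ with $\eta>0$ and $H\in\Gamma_0^+(\FF)$. The loss satisfies $\ell(z,w)\le b(z)+c|w|^p$, where $b$ is integrable if $p=1$ and bounded if $p>1$. Finally, $\varepsilon_n=o(\lambda_n^{p\max\{1,q/r\}})$.
\end{assumption}

Set $\kappa=(1+p(q-1))/r$ and consider the condition
\begin{equation}\label{e:star}
n\lambda_n\to+\infty\quad\text{and}\quad\inf_{n\ge1}n\lambda_n^\kappa>0.
\end{equation}
It reduces to its first half when $\kappa\le1$, and to its second half when $\kappa>1$.

\begin{theorem}[Sufficiency]\label{t:power}
Suppose that Assumption~\ref{a:power} and \eqref{e:star} hold. Then the following hold:
\begin{enumerate}
\item The scheme is weakly consistent.
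\item If $p=1$, it is strongly consistent.
\item If $p>1$ and $n\lambda_n^{\max\{1,\kappa\}}/(\log n)^{1-1/\max\{p,q\}}\to+\infty$, it is strongly consistent.
\end{enumerate}
\end{theorem}

\begin{theorem}[Necessity]\label{t:necessary}
Let $p\ge1$, $q\ge2$, and $r>1$, and suppose that $0<\lambda_n\to0$ and that \eqref{e:star} fails. Let $\mathcal X$ be a singleton, $\mathcal C=\YY=\FF=l^q$, $A=\mathrm{Id}$, $G=\norm\cdot^r$, and $\varepsilon_n=0$. Then there exist $\ell$ and $P$ for which Assumption~\ref{a:power} holds, with $b$ bounded, and the scheme is not weakly consistent.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For weak consistency, \cite[Corollary~4.6]{CSV} requires $n\lambda_n^{pq\max\{1,q/r\}}\to+\infty$. The optimal exponent $\max\{1,\kappa\}$ is smaller by a factor of at least $q$.
\item For a Lipschitz loss, exact minimizers, and $G=\norm\cdot^q$ on $l^q$, \eqref{e:general} holds when $n\lambda_n\to+\infty$. Hence the term $1/n$ in Theorem~\ref{t:general} cannot be replaced by any $o(1/n)$.
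\item Necessity refers to the whole class of problems; a particular loss may tolerate smaller parameters. We do not know whether a logarithmic factor is needed in Theorem~\ref{t:power}(iii). For $p>1$, the unbounded outputs allowed in \cite{CS07,Koh24} lie outside the framework of \cite{CSV} and are not covered.
\end{enumerate}
\end{remark}

\subsection{Proofs of the main results}

After discarding a null set, we assume that $\norm{\Phi(x)}\le\varsigma$ everywhere. For $z=(x,y)$, set $f_z(u)=\ell(z,(Au)(x))$, and set
\[
F=R\circ A,\qquad F_*=\inf F(\dom G),\qquad\hF_n=\frac1n\sum_{i=1}^nf_{Z_i},\qquad W_n=\min(\hF_n+\lambda_nG).
\]
Since $G$ is coercive and strictly convex, the minimum is attained at a unique point $\hu_n$, which is measurable. Comparing with a fixed $u\in\dom G$ and using the strong law of large numbers, we obtain
\begin{equation}\label{e:W}
\varlimsup W_n\le F_*\ \text{ a.s.}\quad\text{and}\quad\varlimsup\EE W_n\le F_*.
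\end{equation}
The event $\Omega_n=[\hF_n(0)+\varepsilon_n\le F(0)+1]$ almost surely occurs for all large $n$. On it,
\begin{equation}\label{e:ball}
\max\{\lambda_nG(u_n),\lambda_nG(\hu_n)\}\le F(0)+1.
\end{equation}
Under Assumption~\ref{a:power}, $f_z$ is Lipschitz on $B(\rho)$ with constant $C(1+\rho)^{p-1}$ \cite[Proposition~A.2]{CSV}.

\begin{proposition}\label{p:exact}
Suppose that Assumption~\ref{a:4} holds. Let $(\rho_n)$ be positive numbers such that, almost surely, $\norm{\hu_n}\le\rho_n$ for all large $n$. Suppose that every $f_z$ is $L_n$-Lipschitz on $B(\rho_n)$, where $L_n>0$, and that $\gamma_n=L_n\psi_{\rho_n}^\natural(1/(n\lambda_n))\to0$. Then $F(\hu_n)\to F_*$ almost surely.
\end{proposition}
\begin{proof}
Take $n$ so large that $\gamma_n<1$. Set
\[
D=\{u\in B(\rho_n)\mid\lambda_nG(u)\le F(0)+1\},\qquad\Lambda=n\lambda_nG+\iota_D,\qquad\phi=n\lambda_n\psi_{\rho_n}.
\]
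If $L_nt>\gamma_n$, then $\phi(t)>1$. In particular $\phi(1/L_n)>1$. Since $\phi(t)/t$ is increasing, it follows that $\phi(t)>L_nt$ whenever $L_nt>\gamma_n$.

Next we bound $D$. Let $u\in D\smallsetminus\{0\}$, $N=\lfloor L_n\norm u\rfloor$, and $w_i=iu/(L_n\norm u)$. For $0\le i<N$,
\[
\Lambda(w_{i+1})-\Lambda(w_i)\ge\Lambda'(w_i;w_{i+1}-w_i)+1.
\]
This derivative is nonnegative if $i=0$, and at least $\Lambda(w_i)-\Lambda(w_{i-1})$ otherwise. Hence $N(N+1)/2\le\Lambda(w_N)\le n(F(0)+1)$, and so
$L_n\norm u\le M_n=1+\sqrt{2n(F(0)+1)}$.

It follows that the shifted losses $f_z-(f_z(0)-M_n)_+$ map $D$ into $[0,2M_n]$. They satisfy Assumption~\ref{a:3} with $\gamma=\gamma_n$. Almost surely, for all large $n$, $\hu_n\in D$, and therefore $u_{S_n}=\hu_n$ and $V(S_n)\le nW_n$. Fix $\delta>0$ and apply Theorem~\ref{t:conc} with $v=F_*+\delta$, $k=\lceil n^{3/4}\rceil$, and $d=5$. The right-hand side of \eqref{e:conc} is $O(n^{-5/4})$. By \eqref{e:W} and the Borel--Cantelli lemma, almost surely, for all large $n$,
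\[
F_*\le F(\hu_n)\le F_*+14\delta+\EE(f_{Z_1}(0)-M_n)_+.
\]
The last term tends to $0$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:general}]
We have $\psi_0(\norm u)\le G(u)$. By \eqref{e:ball}, $u_n$ and $\hu_n$ lie in $B(\rho_n)$ on $\Omega_n$. Proposition~\ref{p:exact} therefore applies with $L_n=\varsigma\Lip(\ell;\varsigma\rho_n)$. Moreover, on $\Omega_n$, \eqref{e:growth} gives $|F(u_n)-F(\hu_n)|\le L_n\psi_{\rho_n}^\natural(\varepsilon_n/\lambda_n)\to0$.
\end{proof}

The next lemma handles the boundary case in \eqref{e:star}, where $n\lambda_n^\kappa$ may remain bounded.

\begin{lemma}\label{l:penalty}
Suppose that Assumption~\ref{a:power} and \eqref{e:star} hold and that $\kappa>1$. Then $\lambda_nG(\hu_n)\to0$ in probability. If $p=1$, the convergence is almost sure.
\end{lemma}
\begin{proof}
Set $\nu=r\kappa\ge\max\{p,q\}$, $\rho_n=((F(0)+1)/(\eta\lambda_n))^{1/r}=O(n^{1/\nu})$, and $I_n=\inf\hF_n(B(\rho_n)\cap\dom G)$. On $\Omega_n$ we have $\lambda_nG(\hu_n)\le W_n-I_n$. By \eqref{e:W}, the first claim reduces to
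\begin{equation}\label{e:In}
(\forall\epsilon>0)\quad\PO[I_n<F_*-\epsilon]\to0.
\end{equation}
The functional $\Psi\colon w\mapsto\int\ell(z,w(z))P(\mathrm dz)$ is convex and continuous on $L^p(P;\YY)$. Separating its strict epigraph from the convex set $A(\dom G)\times\{F_*\}$ gives $h\in L^{p^*}(P;\YY^*)$ such that $\pair{Au}h-\Psi^*(h)\ge F_*$ for all $u\in\dom G$. Conjugation commutes with the integral \cite[Theorem~21]{Roc74}: $\Psi^*(h)=\int e\,\mathrm dP$, where $e(z)=\ell(z,\cdot)^*(h(z))\ge-\ell(z,0)$. Thus $e$ is integrable. Setting $g(z)=\Phi(x)h(z)$, we obtain
\begin{equation}\label{e:dual}
(\forall u\in\dom G)\quad f_z(u)\ge\pair u{g(z)}-e(z)\quad\text{and}\quad\pair u{\EE g}-\EE e\ge F_*.
\end{equation}

Set $s=\nu^*\le\min\{p^*,q^*\}$ and fix $\delta\in\left]0,1\right[$. Choose a finite partition of $\ZC$ into cells of positive probability such that the conditional expectation $\bar g$ of $g$ on this partition satisfies $\norm{g-\bar g}_{L^s}\le\delta$. Let $\omega_i$ be the ratio of the probability of the cell containing $Z_i$ to its empirical frequency. With probability tending to $1$, every cell is visited and $\max_i\omega_i\le1+\delta$. On this event, \eqref{e:dual} gives
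\[
(1+\delta)I_n\ge F_*-\rho_n\Big\lVert\frac1n\sum_i\omega_i(g-\bar g)(Z_i)\Big\rVert-\Big(\frac1n\sum_i\omega_ie(Z_i)-\EE e\Big).
\]
The last term tends to $0$ almost surely. Apply \eqref{e:type} conditionally on the cells containing the $Z_i$. On the above event, the middle term then has $L^s$ norm at most $C\rho_n\delta n^{-1/\nu}\le C\delta$, with $C$ independent of $\delta$. Hence $\varlimsup\PO[(1+\delta)I_n<F_*-2\sqrt\delta]\le C\sqrt\delta$, and \eqref{e:In} follows.

Now let $p=1$, so that $\kappa=q/r$ and $r<q$. The functions $f_z$ have a common Lipschitz constant $L$, and $L\rho_n\le M_n=C\sqrt n$. By \eqref{e:power}, Assumption~\ref{a:3} holds for the losses $f_z-(f_z(0)-M_n)_+$, with
\[
M=2M_n,\qquad\Lambda=\tfrac12n\lambda_nG+\iota_{B(\rho_n)},\qquad\phi(t)=\tfrac12n\lambda_n\beta t^q(\rho_n+t)^{r-q}.
\]
Here $\gamma$ can be chosen independent of $n$. Indeed, $\phi(t)\le Lt$ implies $t^{q-1}\le C/(n\lambda_n^\kappa)$ if $t\le\rho_n$, and $t^{r-1}\le C/(n\lambda_n)$ otherwise. By Lemma~\ref{l:stab}(ii)--(iii), \eqref{e:self} applies to $\zeta=(V(S_n)+n\gamma)/(2M_n)$. Since $\EE\zeta=O(\sqrt n)$,
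\[
(\forall\epsilon>0)\quad\PO[V(S_n)\le\EE V(S_n)-\epsilon n]\le\exp(-c\epsilon^2\sqrt n).
\]
Also $\EE V(S_n)/n\ge\EE I_n-\EE(f_{Z_1}(0)-M_n)_+$, and $\varliminf\EE I_n\ge F_*$ by \eqref{e:In} and $I_n\ge0$. Hence $\varliminf V(S_n)/n\ge F_*$ almost surely. On $\Omega_n$ we have $V(S_n)/n\le W_n-\lambda_nG(\hu_n)/2$, and \eqref{e:W} concludes the proof.
\end{proof}

For $p>1$, uniform stability loses a power of $\lambda_n$, because the subgradients at the sample points are on average much smaller than the Lipschitz constant. Let $\hu_S$ denote the minimizer of $|S|^{-1}\sum_{z\in S}f_z+\lambda G$.

\begin{lemma}\label{l:delete}
Suppose that Assumption~\ref{a:power} holds with $p>1$. Let $\lambda\in\left]0,1\right]$ and $S=\{z_1,\dots,z_n\}$. Then there exist $g_1,\dots,g_n\in\FF^*$ with $\sum_jg_j=0$ and $\sum_j\norm{g_j}^{p^*}\le Cn$ which have the following property. If $T$ is obtained from $S$ by removing the points indexed by a set $J$ with $|J|\le n/2$, then, for every $\delta>0$,
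\[
\sup_z|f_z(\hu_S)-f_z(\hu_T)|\le\delta+C_\delta\,\vartheta\,\Big\lVert\sum_{j\in J}g_j\Big\rVert,
\]
where
\[
\vartheta=\frac{(1+\norm{\hu_S}+\norm{\hu_T})^{r(\kappa-1)_+}}{n\lambda}\le\frac C{n\lambda^{\max\{1,\kappa\}}}.
\]
The constants do not depend on $\lambda$, $S$, or $J$.
\end{lemma}
\begin{proof}
Since $b$ is bounded, $\hu_S$ and $\hu_T$ have norm at most $C\lambda^{-1/r}$, which gives the bound on $\vartheta$. Choose $h_j\in\partial f_{z_j}(\hu_S)$ whose mean $\bar h$ satisfies $-\bar h\in\lambda\partial G(\hu_S)$. Since $G\ge0=G(0)$, we have $\pair{\hu_S}{\bar h}\le0$. On the other hand, $0\le f_z\le C(1+\norm\cdot^p)$ implies that
\[
\pair{\hu_S}{h_j}=f_{z_j}(\hu_S)+f_{z_j}^*(h_j)\ge c\norm{h_j}^{p^*}-C.
\]
Hence $\sum_j\norm{h_j}^{p^*}\le Cn$, and we set $g_j=h_j-\bar h$.

Put $g=\sum_{j\in J}g_j$, $t=\norm{\hu_S-\hu_T}$, and $\sigma=\norm{\hu_S}+t$; we may assume that $t>0$. The point $\hu_S$ minimizes $\sum_{z\in T}f_z+|T|\lambda G+\pair\cdot g$. Therefore \eqref{e:growth} gives $|T|\lambda\psi(\hu_S,t)\le t\norm g$, and \eqref{e:power} yields
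\[
t^{q-1}\sigma^{r-q}\le C\norm g/(n\lambda).
\]
The supremum $\Delta$ in the statement is at most $C(1+\sigma)^{p-1}t$. If $\sigma\ge1$, the identity $(p-1)(q-1)+q-r=r(\kappa-1)$ gives $\Delta^{q-1}\le C\vartheta\norm g$. If $\sigma<1$, then $t^{\max\{q,r\}-1}\le t^{q-1}\sigma^{r-q}$, and so $\Delta^{\max\{q,r\}-1}\le C\vartheta\norm g$. We conclude by noting that $\Delta\le\delta+\delta^{1-a}\Delta^a$ for every $a\ge1$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:power}]
Set $\rho_n=((F(0)+1)/(\eta\lambda_n))^{1/r}$. On $\Omega_n$, $u_n$ and $\hu_n$ lie in $B(\rho_n)$, and \eqref{e:growth}--\eqref{e:power} give $\norm{u_n-\hu_n}\le C\rho_n\varepsilon_n^{1/\max\{q,r\}}$. Thus $|F(u_n)-F(\hu_n)|\le C\rho_n^p\varepsilon_n^{1/\max\{q,r\}}\to0$, and it suffices to consider $\hu_n$.

(ii): If $r\ge q$, then $\psi_{\rho_n}^\natural(1/(n\lambda_n))\le(\beta n\lambda_n)^{-1/r}\to0$, and Proposition~\ref{p:exact} applies. Now let $r<q$. By Lemma~\ref{l:penalty}, $\lambda_n^{1/r}\norm{\hu_n}\to0$ almost surely. Choose $N_1<N_2<\cdots$ such that $\PO[\sup_{n\ge N_i}\lambda_n^{1/r}\norm{\hu_n}>1/i]\le2^{-i}$, and set $\delta_n=1/i$ for $N_i\le n<N_{i+1}$. Almost surely, $\norm{\hu_n}\le\rho_n'=\delta_n\lambda_n^{-1/r}$ for all large $n$. By \eqref{e:power},
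\[
\psi_{\rho_n'}^\natural\Big(\frac1{n\lambda_n}\Big)\le C\max\Big\{\Big(\frac{\delta_n^{q-r}}{n\lambda_n^\kappa}\Big)^{1/q},\Big(\frac1{n\lambda_n}\Big)^{1/r}\Big\}\to0,
\]
and Proposition~\ref{p:exact} applies with the radii $\rho_n'$.

(i): By (ii), we may assume that $p>1$. We use the leave-one-out identity, as in \cite{Zha03}. Apply Lemma~\ref{l:delete} to $S=S_{n+1}$, $\lambda=\lambda_n$, and each $J=\{j\}$, and call $\vartheta_{n,j}$ the corresponding value of $\vartheta$. Exchangeability and H\"older's inequality yield
\[
\EE F(\hu_n)=\EE\frac1{n+1}\sum_{j=1}^{n+1}f_{Z_j}(\hu_{S-Z_j})
\le\EE\hF_{n+1}(\hu_S)+\delta+C_\delta\big(\EE\vartheta_{n,n+1}^p\big)^{1/p}.
\]
As in \eqref{e:W}, $\varlimsup\EE\hF_{n+1}(\hu_S)\le F_*$. If $\kappa\le1$, then $\vartheta_{n,n+1}\le1/(n\lambda_n)\to0$. If $\kappa>1$, then
\[
\vartheta_{n,n+1}\le\frac1{n\lambda_n^\kappa}\Big(\lambda_n^{1/r}\big(1+\norm{\hu_S}+\norm{\hu_n}\big)\Big)^{r(\kappa-1)}.
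\]
This is uniformly bounded. It tends to $0$ in probability by Lemma~\ref{l:penalty}, applied to $(\lambda_n)$ and to the shifted sequence $(\lambda_{n-1})$. Hence $\varlimsup\EE F(\hu_n)\le F_*$. Since $F(\hu_n)\ge F_*$, convergence in probability follows.

(iii): Set $s=\min\{p^*,q^*\}$ and $\nu=r\kappa\ge p+1$. By hypothesis, the values of $\vartheta$ in Lemma~\ref{l:delete} with $\lambda=\lambda_n$ are uniformly $o((\log n)^{-1/s})$. Moreover, $\sup_zf_z(\hu_n)\le M_n=C\lambda_n^{-p/r}=O(n^{p/\nu})$. Fix $\alpha\in\left]1,s\right]$ with $\alpha p<\nu$, and fix $\delta\in\left]0,1/2\right[$. Let $\mathcal T=\{\delta(1+\delta)^i\mid i\ge0\}$ and $C_0=3\delta^{-1}\sum_{t\in\mathcal T}t^{1-\alpha}$. For $t\in\mathcal T$, set
\[
k_t=C_0t^\alpha\log n,\quad\pi_t=P\{z\mid f_z(\hu_n)>(1+2\delta)t\},\quad\widehat\pi_t=\tfrac1n\#\{j\le n\mid f_{Z_j}(\hu_n)>t\}.
\]
We claim that, for $n$ large and every $t\in\mathcal T$ with $t\le M_n$, the inequality
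\begin{equation}\label{e:level}
(1-\delta)^2\pi_t\le(1+\delta)\widehat\pi_t+\frac{3\log n}{\delta k_t}
\end{equation}
fails with probability at most $4/(\delta n^3)$. Uniformly in such $t$, we have $k_t\to+\infty$ and $k_t/n\to0$. Independently of the sample, let $J$ contain each index independently with probability $k_t/n$, and let $T$ be the sample deprived of these indices. For every fixed sample, the three properties
\[
(1-\delta)k_t\le|J|\le\frac n2,\qquad\Big\lVert\sum_{j\in J}g_j\Big\rVert\le C_\delta k_t^{1/s},\qquad\#\{j\in J\mid f_{Z_j}(\hu_n)>t\}\le(1+\delta)k_t\widehat\pi_t
\]
hold simultaneously with probability at least $\delta/4$. Indeed, the first fails with probability at most $\delta/8$ by Chebyshev's inequality. So does the second, by \eqref{e:type} applied to $\sum_{j\in J}g_j=\sum_j(1_J(j)-k_t/n)g_j$. The third holds with probability at least $\delta/2$ by Markov's inequality.

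When they hold, Lemma~\ref{l:delete} with tolerance $\delta^2/2$ gives $\sup_z|f_z(\hu_n)-f_z(\hu_T)|\le\delta t$ for $n$ large, since $t\ge\delta$ and $\alpha\le s$. Consequently,
\[
N=\#\{j\in J\mid f_{Z_j}(\hu_T)>(1+\delta)t\}\le(1+\delta)k_t\widehat\pi_t,\qquad
\pi'=P\{z\mid f_z(\hu_T)>(1+\delta)t\}\ge\pi_t.
\]
If in addition \eqref{e:level} fails, then $N<(1-\delta)|J|\pi'-3(\log n)/\delta$. Given $J$ and $T$, the variable $N$ is binomial with parameters $|J|$ and $\pi'$, so this inequality has probability at most $n^{-3}$ by \eqref{e:chernoff}. The claim follows.

There are $O(\log n)$ levels $t\le M_n$, and $\pi_t=0$ for the others. Hence, almost surely, \eqref{e:level} holds for all large $n$ and all $t\in\mathcal T$. For $x\ge0$ we have $x-\delta\le\sum_{t\in\mathcal T}\delta t\,1_{[x>t]}\le(1+\delta)x$. Multiplying \eqref{e:level} by $\delta t$ and summing, we obtain
\[
(1-\delta)^2\Big(\frac{F(\hu_n)}{1+2\delta}-\delta\Big)\le(1+\delta)^2\hF_n(\hu_n)+\delta\le(1+\delta)^2W_n+\delta.
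\]
We conclude by using \eqref{e:W} and letting $\delta\to0$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:necessary}]
Since $\mathcal X$ is a singleton, we write $\ell(y,u)$. In both cases below, $y=(y_k)_{k\ge1}$ has independent coordinates, and the $k$th block of $u$ causes failure at a sample size $n_k$, where $n_1<n_2<\cdots$.

\emph{Case 1: $\varliminf n\lambda_n^\kappa=0$.} Let $y_k$ be uniform on $\{1,\dots,2n_k\}$, and index the coordinates of $l^q$ by the pairs $(k,j)$ with $0\le j\le2n_k$. Set
\[
\pi_k=2^{-k},\qquad s_k=\frac{\pi_k}{r2^r}\lambda_{n_k}^{-1/r},\qquad t_k=\frac{s_k^{1-p}}{\pi_k}.
\]
We take $n_k$ so large that $s_k\ge1$ and $t_k\le s_k/2$; one more requirement is imposed below. Define
\[
\ell(y,u)=\sum_k\pi_k\Big[\Big(1-\frac{u_{k,0}}{s_k}\Big)_++\pi_k(t_k-u_{k,y_k})_++s_k^{p-1}(u_{k,0}-s_k+t_k-u_{k,y_k})_+\Big].
\]
The third term in the bracket vanishes on $B(s_k/4)$. Hence $\ell(y,0)\le2$ and $\ell(y,\cdot)$ is Lipschitz on $B(\rho)$ with constant $2+2(4\rho)^{p-1}$, so Assumption~\ref{a:power} holds. Setting $u_{k,0}=s_k$ and $u_{k,j}=t_k$, $j\ge1$, in the first blocks, and $0$ in the others, shows that $F_*=0$.

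Let $n=n_k$, $\lambda=\lambda_n$, and $u=\hu_n$, and let $J$ be the set of observed values of $y_k$. For $j\ge1$ the loss is decreasing in $u_{k,j}$, so $u_{k,j}\ge0$. If moreover $j\notin J$, then $u_{k,j}=0$. Since $\lambda\norm u^r\le2$, every partial derivative of $\lambda\norm\cdot^r$ at $u$ is at most $r\lambda\norm u^{r-1}\le r2^{r-1}\lambda^{1/r}<\pi_k/s_k$. It follows that
\begin{equation}\label{e:u0}
u_{k,0}\ge\min\Big\{s_k,\ s_k-t_k+\min_{j\in J}u_{k,j}\Big\},
\end{equation}
for otherwise a small increase of $u_{k,0}$ would lower the objective. In particular, $s_k/2\le\norm u\le2\lambda^{-1/r}$.

Suppose that $u_{k,j}<t_k$ for some $j\in J$. Increasing this coordinate lowers $\hF_n$ at a rate of at least $\pi_k^2/n$. It raises the penalty at a rate of at most
\[
r\lambda\norm u^{r-q}t_k^{q-1}\le C_k\lambda^{(q+(p-1)(q-1))/r}=C_k\lambda^\kappa,
\]
where $C_k$ depends only on $k$, $p$, $q$, and $r$. We choose $n_k$ so that $C_kn_k\lambda_{n_k}^\kappa<\pi_k^2$, which makes this impossible. Then \eqref{e:u0} gives $u_{k,0}\ge s_k$. Since $|J|\le n_k$, we obtain $F(\hu_{n_k})\ge\pi_ks_k^{p-1}t_k/2=1/2$ for every sample.

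\emph{Case 2: $\varliminf n\lambda_n^\kappa>0$.} Since \eqref{e:star} fails, there exists $C_0$ such that $n\lambda_n\le C_0$ for infinitely many $n$. We choose the $n_k$ among these integers, with $n_1\ge2$ and $n_{k+1}\ge2n_k$. Necessarily $\kappa\le1$, and hence $r\ge q$. Define $t>0$ by $rC_0t^{r-1}=1/2$. Set $N_k=\lceil2(3n_k^2)^q\rceil$, and let $y_k$ be uniform on $\{1,\dots,N_k\}$. Let $E_k$, $\sigma_j^k$, and $e_j^k$ be given by Lemma~\ref{l:cube} for $(n_k,N_k)$. Identify $l^q$ with the $l^q$-sum of the spaces $E_k$, write $u=(u^k)_{k\ge1}$, and define
\[
\ell(y,u)=\sup_k\sigma^k_{y_k}(u^k)+\sum_kh^k_{y_k}(u^k),\qquad
h_j^k(x)=\frac{\max\{0,t-e_0^k(x),t-e_j^k(x)\}}{n_k}+\frac{\norm x}{n_k^2}.
\]
This loss is convex and Lipschitz with constant $\sqrt2+\sum_k(3n_k^{-1/4}+n_k^{-2})$, and $\ell(y,0)=\sum_kt/n_k$. Thus Assumption~\ref{a:power} holds for every $p$.

Call a probability vector $w$ on $\{1,\dots,N_k\}$ \emph{flat} if $\max_jw_j\le2/N_k$. In that case $\norm w_{q^*}\le1/(3n_k^2)$, and Lemma~\ref{l:cube}(i) gives $\sum_jw_je_j^k(x)\le\norm x/n_k$. Hence
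\begin{equation}\label{e:flat}
(\forall x\in E_k)\quad\sum_jw_jh_j^k(x)\ge t/n_k.
\end{equation}
The law of $y_k$ is flat. Therefore $F_*=F(0)$ and, for every $k$,
\begin{equation}\label{e:excess}
F(u)-F_*\ge\frac1{N_k}\sum_j\sigma_j^k(u^k).
\end{equation}

We choose the $n_k$ inductively, so large that two further properties hold. First, with probability at least $3/4$, the empirical laws of $y_1,\dots,y_{k-1}$ in a sample of size $n_k$ are all flat. Second, $2t/n_{k+1}\le\beta\lambda_{n_k}(t/20)^r$, with $\beta$ as in \eqref{e:power}.

Let $n=n_k$ and $\lambda=\lambda_n$. With probability at least $1/2$, these empirical laws are flat and the $n$ observed values of $y_k$ are distinct. Let $S$ be the set of these values, and set $\chi(s)=(t-s)_++s/n+n\lambda s^r$. By \eqref{e:flat} and Lemma~\ref{l:cube}(iii), for every $u$,
\[
\hF_n(u)+\lambda\norm u^r\ge\sum_{i<k}\frac t{n_i}+\frac{\chi(\norm{u^k})}n\ge\sum_{i<k}\frac t{n_i}+\frac{\chi(t)}n.
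\]
The last inequality holds because $1/n+rn\lambda t^{r-1}\le1$. Let $\bar u$ have $k$th block $tx^S$ and all other blocks $0$. By Lemma~\ref{l:cube}(ii), the objective at $\bar u$ exceeds this lower bound by $\sum_{i>k}t/n_i\le2t/n_{k+1}$. Since $r\ge q$, \eqref{e:growth} and \eqref{e:power} give $\norm{\hu_n-\bar u}\le t/20$. Finally, \eqref{e:excess} yields
\[
F(\hu_{n_k})-F_*\ge\Big(1-\frac{n_k}{N_k}\Big)\frac t3-\frac{\sqrt2\,t}{20}\ge\frac t8
\]
with probability at least $1/2$, for every $k$.
\end{proof}

\appendix
\section{Appendix}

Convex problems in which each sample has its own bad direction go back to \cite{SSSS09,Fel16,BL26}. The construction below makes that direction optimal with a margin of order $1/n$ in the empirical risk. It rests on the Margulis--Russo differentiation formula.

\begin{lemma}\label{l:cube}
Let $q\ge2$ and $2\le n<N$. There exist a space $E$ isometric to a finite-dimensional $l^q$ space, seminorms $\sigma_1,\dots,\sigma_N$ and linear forms $e_0,\dots,e_N$ on $E$, and unit vectors $x^S$ indexed by the $n$-element subsets of $\{1,\dots,N\}$, such that the following hold for every $x\in E$ and every $S$:
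\begin{enumerate}
\item $\sigma_j(x)\le\sqrt2\norm x$ for every $j$, and $\big(\sum_{j=0}^N|e_j(x)|^q\big)^{1/q}\le3n^{3/4}\norm x$.
\item $e_0(x^S)=1$. If $j\in S$, then $e_j(x^S)=1$ and $\sigma_j(x^S)=0$. If $j\notin S$, then $\sigma_j(x^S)\ge1/3$.
\item $e_0(x)\le\norm x+\sum_{j\in S}\sigma_j(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be the probability measure $\mathrm dt/(2\sqrt t)$ on $\left]0,1\right[$, and set $c_a=\int t^a(1-t)^{n-a}\mu(\mathrm dt)$. Let $E$ be the space of real families $(x_I)$ indexed by the sets $I\subset\{1,\dots,N\}$ with $|I|\le n$, normed by $\norm x^q=\sum_Ic_{|I|}|x_I|^q$. Set $e_0(x)=x_\varnothing$, $e_j(x)=x_{\{j\}}$, and $x^S_I=1_{[I\subset S]}$. Integrating over $\left]0,1/n\right[$ shows that $c_0$ and $c_1$ are at least $n^{-3/2}/9$. This gives the second part of (i).

Let $\EE_{t,S}$ denote expectation over a random set $I\subset S$ which contains each element independently with probability $t$. If $|S|=n$, then $\int\EE_{t,S}|x_I|^q\mu(\mathrm dt)\le\norm x^q$, with equality for $x=x^S$. In particular $\norm{x^S}=1$. For $j\in S$, define
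\[
\varphi_{S,j}(x)=\int_0^1(1-\sqrt t)\,\EE_{t,S\smallsetminus\{j\}}\big[x_I-x_{I\cup\{j\}}\big]\mathrm dt,
\]
and set $\sigma_j(x)=\max_{S\ni j}|\varphi_{S,j}(x)|$.

(i): We have $\EE_{t,S}x_I^2=(1-t)\EE_{t,S\smallsetminus\{j\}}x_I^2+t\,\EE_{t,S\smallsetminus\{j\}}x_{I\cup\{j\}}^2$. By the Cauchy--Schwarz inequality,
\[
\big|\EE_{t,S\smallsetminus\{j\}}[x_I-x_{I\cup\{j\}}]\big|^2\le\frac{\EE_{t,S}x_I^2}{t(1-t)}.
\]
A second application, together with $q\ge2$, gives
\[
|\varphi_{S,j}(x)|^2\le\int\EE_{t,S}x_I^2\,\mu(\mathrm dt)\int_0^1\frac{2\sqrt t(1-\sqrt t)^2}{t(1-t)}\mathrm dt
\le4\norm x^2\int_0^1\frac{1-s}{1+s}\mathrm ds\le2\norm x^2.
\]

(ii): If $j\in S$, then $x^S_I=x^S_{I\cup\{j\}}$ for all $I$ with $|I|<n$, so $\sigma_j(x^S)=0$. If $j\notin S$, let $S'$ be obtained by replacing one element of $S$ by $j$. Then $\varphi_{S',j}(x^S)=\int_0^1(1-\sqrt t)\mathrm dt=1/3$.

(iii): The polynomial $t\mapsto\EE_{t,S}x_I$ equals $x_\varnothing$ at $0$, and its derivative is $\sum_{j\in S}\EE_{t,S\smallsetminus\{j\}}[x_{I\cup\{j\}}-x_I]$. Integration by parts gives
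\[
x_\varnothing=\int\EE_{t,S}x_I\,\mu(\mathrm dt)+\sum_{j\in S}\varphi_{S,j}(x),
\]
and the integral is at most $\norm x$ by Jensen's inequality.
\end{proof}

\begin{remark}\label{r:BL}
Take $q=2$, $n\ge8$, $N=2n^2$, $1/n\le\lambda\le1$, and $t=1/(2n\lambda)$. On the unit ball of $E$, the losses
\[
x\mapsto\sigma_j(x)+\tfrac1n(t-e_0(x))_++\lambda\norm x^2
\]
are $2\lambda$-strongly convex and Lipschitz with an absolute constant. Draw $n$ indices $j$ uniformly. With probability at least $3/4$ they are distinct and form a set $S$. By Lemma~\ref{l:cube}, the sum of the $n$ losses is then at least $(t-\norm x)_++n\lambda\norm x^2\ge n\lambda t^2$, with equality at $tx^S$. Thus $tx^S$ is the unique empirical minimizer. Its risk exceeds that of $0$ by at least $t/4-t/n\ge1/(16\lambda n)$. The upper bound $O(1/(\lambda n))$ of \cite{BE02,SSSS09} is therefore attained throughout this range, as asked in \cite{BL26}. The dimension here is exponentially large, whereas the lower bound of order $1/(\lambda n^{3/2})$ in \cite{BL26} holds in dimension $O(n)$.
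\end{remark}

\begin{thebibliography}{99}\small
\bibitem{BLM13} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BE02} O. Bousquet and A. Elisseeff, Stability and generalization, \emph{J. Mach. Learn. Res.} 2 (2002), 499--526.
\bibitem{BKZ20} O. Bousquet, Y. Klochkov, and N. Zhivotovskiy, Sharper bounds for uniformly stable algorithms, \emph{Proc. COLT}, 2020.
\bibitem{BL26} T. Burla and R. Livni, All ERMs can fail in stochastic convex optimization: lower bounds in linear dimension, arXiv:2602.08350, 2026.
\bibitem{CLY24} D. Carmon, R. Livni, and A. Yehudayoff, The sample complexity of ERMs in stochastic convex optimization, \emph{Proc. AISTATS}, 2024.
\bibitem{CCG04} N. Cesa-Bianchi, A. Conconi, and C. Gentile, On the generalization ability of on-line learning algorithms, \emph{IEEE Trans. Inform. Theory} 50 (2004), 2050--2057.
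\bibitem{CS07} A. Christmann and I. Steinwart, Consistency and robustness of kernel-based regression in convex risk minimization, \emph{Bernoulli} 13 (2007), 799--819.
\bibitem{CSV} P. L. Combettes, S. Salzo, and S. Villa, Regularized learning schemes in feature Banach spaces, arXiv:1410.6847.
\bibitem{Dew26} P. Dewasurendra, The sharp tail of uniform stability, arXiv:2608.24098, 2026.
\bibitem{Fel16} V. Feldman, Generalization of ERM in stochastic convex optimization: the dimension strikes back, \emph{Proc. NeurIPS}, 2016.
\bibitem{FV19} V. Feldman and J. Vondr\'ak, High probability generalization bounds for uniformly stable algorithms with nearly optimal rate, \emph{Proc. COLT}, 2019.
\bibitem{Koh24} H. K\"ohler, On the connection between $L_p$- and risk consistency and its implications on regularized kernel methods, \emph{J. Mach. Learn. Res.} 25 (2024), 1--33.
\bibitem{LT91} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.
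\bibitem{LLNT17} T. Liu, G. Lugosi, G. Neu, and D. Tao, Algorithmic stability and hypothesis complexity, arXiv:1702.08712, 2017.
\bibitem{NN26a} T. Nguyen-Cung and B. T. Nguyen, Logarithmic-free moment and generalization bounds for uniformly stable algorithms, arXiv:2608.09870, 2026.
\bibitem{NN26b} T. Nguyen-Cung and B. T. Nguyen, Algorithmic stability I: concentration in Hilbert space, arXiv:2611.39677, 2026.
\bibitem{Roc74} R. T. Rockafellar, \emph{Conjugate Duality and Optimization}. SIAM, 1974.
\bibitem{SLS26} M. Sch\"olpple, F. Liu, and I. Steinwart, Self-regularized learning methods, arXiv:2603.17160, 2026.
\bibitem{SSSS09} S. Shalev-Shwartz, O. Shamir, N. Srebro, and K. Sridharan, Stochastic convex optimization, \emph{Proc. COLT}, 2009.
\bibitem{SC08} I. Steinwart and A. Christmann, \emph{Support Vector Machines}. Springer, 2008.
\bibitem{VMR24} S. Vary, D. Mart\'inez-Rubio, and P. Rebeschini, Black-box uniform stability for non-Euclidean empirical risk minimization, arXiv:2412.15956, 2024.
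\bibitem{Zha03} T. Zhang, Leave-one-out bounds for kernel methods, \emph{Neural Comput.} 15 (2003), 1397--1437.
\end{thebibliography}
\end{document}
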